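\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\def\E{{\bf E}}
\def\P{{\bf P}}
\def\one{{\bf 1}}
\def\C{{\mathcal C}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof that $B$-processes cannot be discriminated}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An observer receives two independent binary sequences and has to say whether they have the same distribution.
D.~Ryabko proved that no procedure does this with error probability tending to zero for all pairs of $B$-processes.
We give a short elementary proof of this theorem. The counterexample is obtained by tossing a coin whose bias has slowly changing binary digits.
The proof also gives a sharper conclusion: a procedure that detects every difference between $B$-processes must, on two independent runs of some single $B$-process, err with probability tending to~1 along a subsequence of sample sizes.
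\end{abstract}

\section{Introduction}

Do two independent time series come from one source or from two different ones? For i.i.d.\ sources it is enough to compare frequencies, since the size of their fluctuations is known. D.~Ryabko~\cite{dr} showed that for $B$-processes the question cannot be answered even asymptotically. The purpose of this note is to give a simple proof of his result.

In precise terms, a {\em discrimination procedure} $D$ is a sequence of maps $D_n:\{0,1\}^n\times\{0,1\}^n\to\{0,1\}$, $n\ge1$, where the output 1 stands for ``different'' and 0 for ``same''. A {\em process} is a probability distribution on infinite binary sequences. We write $\E_{\mu\times\nu}D_n$ for the expected output on the first $n$ symbols of two independent sequences with distributions $\mu$ and $\nu$. The procedure is {\em asymptotically correct} for a class $\C$ if, for all $\mu,\nu\in\C$,
$$
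\lim_{n\to\infty}\E_{\mu\times\nu}D_n=\begin{cases}0&\text{if }\mu=\nu,\\ 1&\text{if }\mu\ne\nu.\end{cases}
$$

The proof in~\cite{dr} (see also \cite[Section~3.4]{book}) is the only earlier one we know. It develops a construction of B.~Ryabko~\cite{br}: switches and resets are inserted into a countable-state chain so that the procedure alternates between the two answers. Each stage has to be recast as a function of a Markov chain, the limit has to be shown stationary, and the estimates are made conditionally on the initial states.
We keep two ideas of that proof, namely hidden bits that are rarely renewed, and time scales chosen one after another to defeat the procedure. Our hidden bits, however, are independent and are all present from the start, so stationarity is automatic. The bits that have not yet moved add up to a continuous random variable, whose values in two runs differ almost surely. No alternation is then needed, and the error probability approaches~1, where~\cite{dr} obtains a lower bound close to~$1/2$.

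Related devices have recently been used for other testing problems. Yao~\cite{yao1} separates weak from strong testability by means of countably many independent slow two-state chains, the $k$th of which is consulted with probability $2^{-k}$; see also~\cite{yao2}. The process $\rho$ below is of this kind, with only the consulted bit being reported. Yao and Zhou~\cite{yz} force independence tests to err with probability close to~1 by averaging over a continuum of alternatives and then making a perturbation that is invisible up to a given time. Steps~2 and~3 below follow the same pattern. Their obstruction comes from eigenvalues of the shift, and $B$-processes have no nontrivial eigenvalues.

It remains to recall the class of processes in question. The distance $\bar d(\mu,\nu)$ between stationary processes is the infimum of $\P(X_1\ne Y_1)$ over all stationary sequences of pairs $(X_t,Y_t)$ in which $X$ has distribution $\mu$ and $Y$ has distribution $\nu$. The {\em $B$-processes} form the closure, in this metric, of the stationary ergodic aperiodic Markov processes of finite order. In particular, a $\bar d$-limit of $B$-processes is a $B$-process. We use one textbook fact about this class (see~\cite{shields}).

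\begin{lemma}\label{hmm}
If $(Z_t)$ is a stationary irreducible aperiodic Markov chain on a finite set and $f$ is a $\{0,1\}$-valued function on this set, then $(f(Z_t))$ is a $B$-process.
\end{lemma}

The proof in~\cite{dr} quotes the same fact for countable-state chains. For completeness, we derive Lemma~\ref{hmm} from the definition at the end of the note.

\section{Main results}

The first assertion below is Theorem~1 of~\cite{dr}. The second, which implies it, is what we prove.

\begin{theorem}\label{th}
No discrimination procedure is asymptotically correct for the class of $B$-processes. More precisely, if $\E_{\mu\times\nu}D_n\to1$ for all $B$-processes $\mu\ne\nu$, then there is a $B$-process $\rho$ such that
$$
\limsup_{n\to\infty}\E_{\rho\times\rho}D_n=1.
$$
\end{theorem}

As $B$-processes are stationary and ergodic, the corollary drawn in~\cite{dr} follows too.

\begin{corollary}
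No discrimination procedure is asymptotically correct for the class of stationary ergodic processes.
\end{corollary}

{\em Proof of Theorem~\ref{th}.}
Step~1 defines a $B$-process $\rho$ for arbitrary parameters $p_1,p_2,\ldots\in(0,1)$. Step~2 chooses the parameters, and Step~3 shows that $D$ fails on~$\rho$.

\medskip
{\em Step 1.}
For each $k\ge1$, let $(S^k_t)_{t\ge1}$ be the stationary Markov chain on $\{0,1\}$ that starts from a fair bit and flips with probability $p_k$ at each step. Let $U_1,U_2,\dots$ be uniform on $[0,1]$. All these chains and variables are independent. Define $\rho$ as the distribution of the stationary sequence
$$
X_t=\one\Big\{U_t<\sum_{k=1}^\infty2^{-k}S^k_t\Big\}.
$$
For $m\ge1$ and $0<r<2^{-m}$, replace the tail of the series by the constant $r$, and let $\rho_{m,r}$ be the distribution of
$$
X^{m,r}_t=\one\Big\{U_t<\sum_{k=1}^m2^{-k}S^k_t+r\Big\}.
$$
Of the parameters $p_k$, this distribution involves only $p_1,\dots,p_m$.

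The last threshold lies strictly between 0 and 1. Hence $(S^1_t,\dots,S^m_t,X^{m,r}_t)$ is a stationary Markov chain on $\{0,1\}^{m+1}$ with all transition probabilities positive, and $\rho_{m,r}$ is a $B$-process by Lemma~\ref{hmm}. The pairs $(X_t,X^{m,r}_t)$ form a stationary sequence and the two thresholds differ by at most $2^{-m}$, so $\bar d(\rho,\rho_{m,r})\le2^{-m}$. Therefore $\rho$ is a $B$-process as well.

\medskip
{\em Step 2.}
We choose the parameters recursively, together with sample sizes $1=n_0<n_1<\cdots$. Given $p_1,\dots,p_{m-1}$ and $n_{m-1}$, put
$$
p_m=2^{-m}/n_{m-1}.
$$
This determines the $B$-processes $\rho_{m,r}$, $0<r<2^{-m}$. They are pairwise different, because $\P(X^{m,r}_1=1)=(1-2^{-m})/2+r$. Let $\rho_m$ be their mixture, with $r$ uniform on $(0,2^{-m})$. By bounded convergence,
$$
\E_{\rho_m\times\rho_m}D_n=4^m\int_0^{2^{-m}}\!\!\int_0^{2^{-m}}\E_{\rho_{m,r}\times\rho_{m,r'}}D_n\;dr\,dr'\longrightarrow1\qquad(n\to\infty),
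$$
since the integrand (a polynomial in $r,r'$) tends to 1 whenever $r\ne r'$. Choose $n_m>n_{m-1}$ with
\begin{equation}\label{eq:choice}
\E_{\rho_m\times\rho_m}D_{n_m}\ge1-2^{-m}.
\end{equation}

{\em Step 3.}
Fix $m$ and let $R=\sum_{k>m}2^{-k}S^k_1$ be the value of the tail at time~1. Its binary digits $S^k_1$ are independent fair bits, so $R$ is uniform on $(0,2^{-m})$. It is also independent of $(U,S^1,\dots,S^m)$. Thus the sequence $X^{m,R}$ has distribution $\rho_m$. It agrees with $X$ at times $1,\dots,n_m$ unless some chain $S^k$ with $k>m$ flips by time $n_m$, an event of probability at most
$$
\sum_{k>m}n_mp_k=\sum_{k>m}2^{-k}\frac{n_m}{n_{k-1}}\le2^{-m}.
$$
Taking two independent copies of the pair $(X,X^{m,R})$ and using~(\ref{eq:choice}), we get
$$
\E_{\rho\times\rho}D_{n_m}\ge\E_{\rho_m\times\rho_m}D_{n_m}-2\cdot2^{-m}\ge1-3\cdot2^{-m}.
$$
Letting $m\to\infty$ proves the theorem.\hfill$\Box$

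\bigskip
We finish with the textbook lemma. The argument is the usual marker technique of ergodic theory: writing the hidden state into the output from time to time makes the output a Markov process of finite order.

\medskip
{\em Proof of Lemma~\ref{hmm}.}
Number the states $1,\dots,q$, extend $Z$ to all integer times, and fix an integer $L\ge q+2$. Independently of $Z$, cut time into blocks by a stationary renewal process whose block lengths are $L^2$ and $L^2+1$ with equal probabilities. Let $C_t\in\{0,\dots,L^2\}$ be the position of $t$ in its block. The two lengths are coprime, so $C$, and hence $(C,Z)$, is a stationary irreducible aperiodic finite Markov chain.

Obtain a sequence $Y$ from $(f(Z_t))$ as follows. In the block that begins at time $\tau$, overwrite the initial symbols with the {\em marker} $0\,1^{L+Z_\tau}\,0$, a word of length at most $2L$. Outside the markers, write 0 whenever $L$ divides $C_t$. The pairs $(f(Z_t),Y_t)$ form a stationary sequence. Changes are possible at no more than $3L$ values of $C_t$, each of probability at most $L^{-2}$, so $\P(Y_1\ne f(Z_1))\le3/L$. Since $L$ is arbitrarily large, it suffices to show that $Y$ is an ergodic aperiodic Markov process of finite order.

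Outside the markers, all runs of ones are shorter than $L$, so markers can be recognized from $Y$ alone. Any possible value $w$ of the $2L^2$ symbols preceding time $t$ contains a complete marker. It therefore implies an event $G=\{C_\tau=0,\ Z_\tau=z\}$, where $z$ and $\tau\in[t-2L^2,t)$ are read from $w$. Given $G$, the sequences $(Y_s)_{s<\tau}$ and $(Y_s)_{s\ge\tau}$ are independent, by the Markov property of $(C,Z)$. Hence, given $w$, the symbol $Y_t$ is independent of all symbols preceding $w$. That is, $Y$ is Markov of order $2L^2$.

Finally, $Y_t$ is a fixed function of $(C_s,Z_s)_{t-L^2\le s\le t}$. By the convergence theorem for the chain $(C,Z)$, the probability that $Y$ shows a word $u$ at time 0 and a word $v$ at time $n$ tends to the product of the probabilities of $u$ and $v$. So $Y$ is ergodic and aperiodic.\hfill$\Box$

\begin{thebibliography}{9}

\bibitem{br} Ryabko, B. (1988). Prediction of random sequences and universal coding. {\em Problems of Information Transmission}, vol.~24, pp.~87--96.

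\bibitem{dr} Ryabko, D. (2008). An impossibility result for process discrimination. arXiv:0809.1053. Journal version: Discrimination between $B$-processes is impossible. {\em Journal of Theoretical Probability}, vol.~23 (2010), pp.~565--575.

\bibitem{book} Ryabko, D. (2019). {\em Asymptotic Nonparametric Statistical Analysis of Stationary Time Series}. Springer. arXiv:1904.00173.

\bibitem{shields} Shields, P. (1996). {\em The Ergodic Theory of Discrete Sample Paths}. American Mathematical Society.

\bibitem{yao1} Yao, S. (2026). Weak but not strong asymptotic testability. arXiv:2607.26476.

\bibitem{yao2} Yao, S. (2026). Independence is not always consistently testable. arXiv:2608.07860.

\bibitem{yz} Yao, S., Zhou, Y. (2026). A spectral boundary for independence learnability. arXiv:2610.38999.

\end{thebibliography}
\end{document}
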